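\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\G}{{\mathcal G}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cov}{cov}

\title[Edges in difference graphs of $S$-units]{The maximal number of edges in difference graphs of $S$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C25, 05C35, 11B30, 11D61, 52C10}

\keywords{Arithmetic graphs, cubical graphs, extremal problems, $S$-unit equations, unit distances}

\begin{document}

\begin{abstract}
Let $S$ be a set of $s\geq 1$ primes, and let $e_S(n)$ be the largest number of pairs, among $n$ rational numbers, whose difference is an $S$-unit. Ruzsa proved that $e_S(n)=O(n^{1+\varepsilon})$ for every $\varepsilon>0$.

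We determine $e_S(n)$ asymptotically for every $S$. If $s\geq 2$, then
$$
e_S(n)\sim\frac{n(\log n)^s}{s!\prod_{p\in S}\log p},
$$
so that $n$ consecutive integers are asymptotically optimal. For a single prime $p\geq 5$ they are not, and their role is taken over by cubes. More generally, if $\Gamma$ is a finitely generated multiplicative group of rank $r$ in any field, then $n$ elements determine $O(n(\log n)^r)$ pairs with difference in $\Gamma$. This is sharp whenever $\Gamma$ lies in a global field. It gives a sharp bound for the number of unit distances with directions in such a group.

The general bound is derived from the product formula by a packing argument. The asymptotic formula needs in addition the finiteness theorem for $S$-unit equations and some additive combinatorics.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $\Gamma$ a finitely generated subgroup of $K^*$ containing $-1$. For $A\subseteq K$, the {\sl difference graph} $\G(A,\Gamma)$ has the elements of $A$ as its vertices, two of them being adjacent when
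$$
a-b\in\Gamma.
$$
The basic example is the group $\Z_S^*$ of $S$-units, where $S$ is a finite non-empty set of primes and $\Z_S=\Z[1/p:p\in S]$. In this case we write $\G_S(A)$. These graphs go back to Gy\H{o}ry, who described their connectedness properties and applied them to Diophantine problems; see \cite{gy1980}, \cite{gy2008}. Their cycles were studied by Ruzsa \cite{ruzsa} and by \'Custi\'c, Hajdu, Kreso and Tijdeman \cite{chkt}.

How many edges can such a graph have if $|A|=n$? The set $A=\{1,\dots,n\}$ shows that $\G_S(A)$ can have a constant times $n(\log n)^{|S|}$ edges. Ruzsa \cite{ruzsa} proved the upper bound $c_{\varepsilon,S}n^{1+\varepsilon}$. Bounds of the same shape were obtained for subgroups of $\C^*$ by Schwartz \cite{schwartz}, in connection with the unit distance problem, and by Roche-Newton and Zhelezov \cite{rz}, in connection with the sum-product problem. These works rest on estimates for the number of solutions of unit equations. The last two allow the rank of $\Gamma$ to grow like $c(\varepsilon)\log n$, and the recent counterexamples to the unit distance conjecture show that such a restriction is necessary; see \cite{remarks}, \cite{solymosi}. For a fixed group the true order of magnitude has remained open. We have not found in the literature even a bound $n(\log n)^{c(S)}$ valid for every $S$.

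Gy\H{o}ry, Hajdu and Tijdeman \cite{ght} dealt with a different question, namely which finite graphs are isomorphic to some $\G_S(A)$. Their Theorem 6.1 relates representability for all $S$ to embeddability in a cube $\{0,1\}^d$. The idea is to read every cycle as a vanishing sum of units. If the terms of these sums can only cancel in pairs, then each unit may be treated as a separate coordinate direction, and the graph embeds in a grid.

In this paper we apply that idea to the extremal problem. Under the same embedding, with a bounded cluster of units in place of a single unit, a graph can have many edges only if the units occurring at a typical vertex crowd together. Combined with a new decomposition of difference graphs into pieces of bounded size, this leads to an asymptotic formula for every $S$.

The results are stated in Sections \ref{s2}--\ref{s4}. In Section \ref{s2} we give the bound $O(n(\log n)^r)$ for all groups of rank $r$, show that it is sharp in global fields, and deduce consequences for unit distances and sumsets. Section \ref{s3} concerns cubes and Cartesian products, and settles the case of one prime. In Section \ref{s4} we state that for two or more primes intervals are asymptotically optimal. The proofs follow, in the same order, in Sections \ref{p2}--\ref{p4}.

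Apart from the product formula, the proof of the general bound is combinatorial. It uses a variant of the heavy path decomposition of trees \cite{st} and Hadwiger's volume argument for touching convex bodies \cite{had}. The $p$-adic filtrations of a set of integers have been exploited in another way, through martingale inequalities, by Hanson, Rudnev, Shkredov and Zhelezov \cite{hrsz}. For the asymptotic formula we also need the finiteness theorem for $S$-unit equations and the Balog--Szemer\'edi--Gowers theorem.

\section{The order of magnitude}
\label{s2}

Denote by $e_\Gamma(n)$ the maximal number of edges of $\G(A,\Gamma)$ over all $A\subseteq K$ with $|A|\leq n$. Logarithms are natural unless a base is shown, and $f\ll g$ means $f=O(g)$.

\begin{theorem}\label{upper}
Let $K$ be any field, and let $\Gamma$ be a finitely generated subgroup of $K^*$ of rank $r$ containing $-1$. Then
$$
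e_\Gamma(n)\ll_\Gamma n(\log n)^r\qquad(n\geq 2).
$$
\end{theorem}

By a global field we mean a finite extension of $\Q$ or of $\mathbb F_p(x)$. In such fields the exponent is the correct one for every group.

\begin{theorem}\label{lower}
If moreover $\Gamma$ is contained in a global field, then
$$
e_\Gamma(n)\gg_\Gamma n(\log n)^r\qquad(2\leq n\leq|K|).
$$
\end{theorem}

In particular, this gives the order of magnitude for the units and the $S$-units of any number field. We mention two consequences. In the first, the plane is identified with $\C$.

\begin{cor}\label{unit}
Let $\Gamma$ be a finitely generated group of rank $r$ of complex numbers of modulus $1$. Among $n\geq 2$ points of the plane there are $O_\Gamma(n(\log n)^r)$ unit distances with direction in $\Gamma$. For every $r$ there is a group for which this order is attained.
\end{cor}

\noindent For fixed $\Gamma$ this replaces the bound $n^{1+\varepsilon}$ of \cite{schwartz}. Our constant, unlike the one there, depends on the group and not only on its rank.

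\begin{cor}\label{sumset}
Let $\Gamma$ be as in Theorem \ref{upper}. For all finite non-empty sets $B\subseteq K$ and $U\subseteq\Gamma$ we have
$$
|B+U|\gg_\Gamma\frac{|B||U|}{(\log (2|B||U|))^r}.
$$
\end{cor}

Some hypothesis is needed in Theorem \ref{lower}. If $\Gamma$ is generated by $-1$ and algebraically independent complex numbers, then its difference graphs are subgraphs of grids and have $O(n\log n)$ edges.

\vskip.2truecm

\noindent{\bf Question 1.} What is the order of $e_\Gamma(n)$ when $\Gamma$ does not lie in a global field?

\section{Cubes and Cartesian products}
\label{s3}

Let $S=\{p_1,\dots,p_s\}$, and write $e_S(n)$ for $e_\Gamma(n)$ with $K=\Q$ and $\Gamma=\Z_S^*$. Since the components of a difference graph can be translated separately, it suffices to consider sets $A\subseteq\Z_S$.

For one prime $p\geq 5$, the cubes $\{\sum a_ip^i: a_i\in\{0,1\}\}$ used in \cite{ght} have more edges than intervals of the same size. They turn out to be asymptotically optimal.

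\begin{theorem}\label{one}
Let $S=\{p\}$. Then
$$
e_S(n)\leq\frac{n\log n}{\log\min\{p,4\}}
$$
for all $n\geq1$, and the quotient of the two sides tends to $1$ as $n\to\infty$.
\end{theorem}

For general $S$, an edge $\{a,b\}$ with $a-b=\pm p_1^{t_1}\cdots p_s^{t_s}$ will be said to have {\sl exponent vector} $(t_1,\dots,t_s)$. Distances between vectors are taken in the maximum norm unless another norm is specified. The next statement is the form in which we use the embedding argument of \cite{ght}.

\begin{theorem}\label{colour}
For every $S$ and $N$ there is a number $\rho=\rho(S,N)$ with the following property. Let $X\subseteq\Z_S$ with $1\leq|X|\leq N$. Then the edges of any subgraph of $\G_S(X)$ can be coloured so that

\vskip.2truecm

\noindent{\rm i)} the exponent vectors of two edges of the same colour are at distance at most $\rho$;

\vskip.2truecm

\noindent{\rm ii)} the number of colours occurring at a vertex is, on average over $X$, at most $\log_2|X|$.
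\end{theorem}

\section{The asymptotic formula}
\label{s4}

Our main result shows that with a second prime the advantage of the cubes disappears, however large the primes are.

\begin{theorem}\label{main}
Let $S$ be a set of $s\geq 2$ primes. Then, as $n\to\infty$,
$$
e_S(n)=(1+o(1))\frac{n(\log n)^s}{s!\prod_{p\in S}\log p}.
$$
The graph $\G_S(\{1,\dots,n\})$ has asymptotically this number of edges.
\end{theorem}

\noindent The proof uses a compactness argument and gives no explicit error term.

\vskip.2truecm

\noindent{\bf Question 2.} Does $e_\Gamma(n)/(n(\log n)^r)$ converge for every finitely generated group $\Gamma$ of algebraic numbers of rank $r$?

\section{Proofs of the results of Section \ref{s2}}
\label{p2}

We begin with two lemmas which involve no arithmetic. Let $A$ be a set with $n\geq3$ elements. Here and in Section \ref{p4} we put
$$
k=\log n.
$$
A {\sl level function} on $A$ is a symmetric map $v:A\times A\to\Z\cup\{\infty\}$ such that $v(a,b)=\infty$ exactly when $a=b$, and $v(a,c)\geq\min\{v(a,b),v(b,c)\}$ for all $a,b,c$. Let $v_1,\dots,v_m$ be level functions. The sets
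$$
B_i(a,\tau)=\{b\in A: v_i(a,b)\geq \tau\}\qquad(a\in A,\ \tau\in\Z)
$$
are called {\sl $i$-balls}. Two $i$-balls are nested or disjoint, and $B_i(b,\tau)=B_i(a,\tau)$ whenever $b\in B_i(a,\tau)$.

Let $G$ be a graph on $A$. The {\sl type} of an edge $\{a,b\}$ is the vector $(v_1(a,b),\dots,v_m(a,b))$. We assume that there are positive numbers $w_1,\dots,w_m,C_0$ and a linear subspace $V$ of the hyperplane $\sum w_iy_i=0$ in $\R^m$ such that
\begin{gather}
\sum_{i=1}^m w_iv_i(a,b)\leq C_0\quad\text{for all distinct }a,b\in A,\label{h1}\\
\text{the type of every edge is within distance $C_0$ of $V$.}\label{h2}
\end{gather}
In the two lemmas the implied constants may depend on $m$, the $w_i$, $C_0$ and $V$.

Let $W$ be a positive integer. For an edge $\{a,b\}$ of type $t$, let $P_i$ be the largest $i$-ball which contains $B_i(a,t_i)=B_i(b,t_i)$ and satisfies
$$
\left\lfloor W^{-1}\log_2|P_i|\right\rfloor=\left\lfloor W^{-1}\log_2|B_i(a,t_i)|\right\rfloor.
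$$
The edges with a given tuple $(P_1,\dots,P_m)$ form a {\sl $W$-class}.

\begin{lemma}\label{classes}
Let $a\in A$, and let $V'$ be an affine subspace of $\R^m$ of dimension $d$. The edges at $a$ whose types are within distance $C$ of $V'$ belong to $O_C((1+k/W)^d)$ different $W$-classes.
\end{lemma}

\begin{proof}
For each $i$, the monotone function $\tau\mapsto\lfloor W^{-1}\log_2|B_i(a,\tau)|\rfloor$ has $O(k/W)$ jumps. Hence the class of an edge at $a$ of type $t$ is determined by the truth values of $O(k/W)$ inequalities $t_i\geq\beta$, with $\beta\in\Z$. Choose $y\in V'$ within distance $C$ of $t$, and write $t_i=\lfloor y_i\rfloor+z_i$. There are $O_C(1)$ possibilities for $z\in\Z^m$. For fixed $z$ our inequalities become $y_i\geq\beta-z_i$. The assertion follows, since $N$ affine functions on a space of dimension $d$ have $O((1+N)^d)$ sign patterns.
\end{proof}

\begin{lemma}\label{packing}
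Consider any set of edges belonging to a single $1$-class, and let $X$ be the set of their endpoints. After deleting at most $6^m|X|$ of these edges, only $O(1)$ types occur at each vertex.
\end{lemma}

\begin{proof}
Let $(P_1,\dots,P_m)$ define the class, and let $2^h\leq|P_i|<2^{h+1}$. No two $i$-balls in $P_i$ with at least $2^h$ elements are disjoint. So these balls form a chain, and have a common point $c_i$. Take an integer $T$ exceeding all finite values of the level functions, and put
$$
x_i(a)=\min\{v_i(a,c_i),T\}\qquad(a\in X).
$$
For distinct $a,b\in X$ we have $v_i(a,b)\geq\min\{x_i(a),x_i(b)\}$. If $\{a,b\}$ belongs to the class, then $c_i\in B_i(a,v_i(a,b))=B_i(b,v_i(a,b))$, and so equality holds.

Write $\|y\|=\sum w_i|y_i|$ and $\sigma(a)=\sum w_ix_i(a)$. Then
$$
\sigma(a)+\sigma(b)-\|x(a)-x(b)\|=2\sum_i w_i\min\{x_i(a),x_i(b)\}.
$$
By \eqref{h1} and \eqref{h2} there is a constant $C_1\geq1$ such that
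\begin{align}
\|x(a)-x(b)\|&\geq\sigma(a)+\sigma(b)-C_1&&\text{for distinct }a,b\in X,\label{far}\\
\|x(a)-x(b)\|&\leq\sigma(a)+\sigma(b)+C_1&&\text{for edges of the class.}\label{near}
\end{align}
Call $b$ large if $\sigma(b)\geq2C_1$. For large $b$ let $\Delta(b)\subset\R^m$ be the closed ball in the norm $\|\cdot\|$ with centre $x(b)$ and radius $\sigma(b)-C_1/2$. By \eqref{far} these balls have disjoint interiors.

Fix $a\in X$ and put $\varrho=\max\{\sigma(a),2C_1\}$. Let $b$ be joined to $a$ by an edge of the class, with $\sigma(b)\geq\varrho$. The radius of $\Delta(b)$ is at least $\varrho/2$, and by \eqref{near} it has a point at $\|\cdot\|$-distance at most $2\varrho$ from $x(a)$. Hence $\Delta(b)$ contains a ball of radius $\varrho/2$ which lies in the ball of radius $3\varrho$ around $x(a)$. Comparing volumes, we find at most $6^m$ such $b$. Counting each edge from an endpoint with the smaller value of $\sigma$, we see that at most $6^m|X|$ edges have a large endpoint. Delete them.

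If $a$ is not large and $t$ is the type of an edge of the class at $a$, then the numbers $x_i(a)-t_i$ are non-negative integers with $\sum w_i(x_i(a)-t_i)=O(1)$. This leaves $O(1)$ possibilities for $t$.
\end{proof}

In a number field the infinite places have to be replaced by level functions. We do this by the standard device of a randomly shifted dyadic grid.

\begin{lemma}\label{levels}
Let $K$ be a number field, $\Sigma$ a finite set of places containing the infinite ones, and $\Gamma$ a group of $\Sigma$-units of rank $r$ containing $-1$. Let $M\geq2$, and let $A$ be a finite set of $\Sigma$-integers. There are level functions on $A$, one for each place in $\Sigma$, and a graph $G$ obtained from $\G(A,\Gamma)$ by deleting at most a proportion $4|\Sigma|/M$ of the edges, with the following properties.

\vskip.2truecm

\noindent{\rm i)} For a finite place $\mathfrak p$ we have $v(a,b)=\ord_{\mathfrak p}(a-b)$. For an infinite place, given by an embedding $\iota$, we have $|\iota(a-b)|\leq2\cdot2^{-v(a,b)}$ for all $a,b$, and $2^{-v(a,b)}\leq M|\iota(a-b)|$ for the edges of $G$.

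\vskip.2truecm

\noindent{\rm ii)} Conditions \eqref{h1} and \eqref{h2} hold with $\dim V=r$, and every vertex lies on $O(1)$ edges of each type. The weights, $V$, $C_0$ and the implied constant are independent of $A$.
\end{lemma}

\begin{proof}
Consider an infinite place, and regard $\iota(A)$ as a subset of $\R^d$, where $d\in\{1,2\}$ is the local degree. Take an integer $T$ with $2^T$ larger than its diameter, and choose $\zeta$ uniformly in $[0,2^T)^d$. For distinct $a,b$, let $v(a,b)$ be the largest integer $\tau>-T$ such that $\iota(a)$ and $\iota(b)$ lie in the same half-open cell of the grid $\zeta+2^{-\tau}\Z^d$. Put $v(a,b)=-T$ if there is no such $\tau$. This defines a level function satisfying the first inequality in i).

The probability that $v(a,b)<\tau$ is at most $2\cdot2^\tau|\iota(a-b)|$. Taking the least $\tau$ with $2^{-\tau}\leq M|\iota(a-b)|$, we see that the second inequality fails with probability at most $4/M$. Choose $\zeta$ for which it fails for at most this proportion of the edges, and delete those. Doing so at every infinite place gives i).

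Take the weights $\log N\mathfrak p$ at the finite places and $d\log2$ at the infinite ones. Let $V$ be spanned by the vectors with coordinates $\ord_{\mathfrak p}u$ and $-\log_2|\iota(u)|$, where $u\in\Gamma$. By the unit theorem $\dim V=r$. The product over $\Sigma$ of the normalized absolute values is at least $1$ for a non-zero $\Sigma$-integer, and equals $1$ for a $\Sigma$-unit. Together with i) this gives \eqref{h1} and \eqref{h2}. Finally, for two edges of the same type the quotient of the differences is an algebraic integer of $K$ with bounded conjugates, so it belongs to a fixed finite set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
If $r=0$, then all degrees are at most $|\Gamma|$. Let $r\geq1$. We may assume that $\G(A,\Gamma)$ is connected, $|A|=n\geq3$ and $0\in A$. Then $A$ lies in the ring generated by $\Gamma$, and we may take $K$ to be its field of fractions.

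Suppose first that $K$ is a number field. Choose $\Sigma$ depending only on $\Gamma$, and apply Lemma \ref{levels} with $M=8|\Sigma|$. At least half of the edges remain. By Lemma \ref{packing}, a $1$-class with vertex set $X$ has $O(|X|)$ edges. By Lemma \ref{classes}, the sum of $|X|$ over all $1$-classes is $O(nk^r)$. This proves the theorem for number fields.

Now let $K$ be transcendental over its prime field, and let $K_0$ be the algebraic closure of the prime field in $K$. This is a number field or a finite field. Take a normal projective variety over $K_0$ with function field $K$. Its prime divisors $Z$ satisfy
$$
\sum_Z\deg Z\cdot\ord_Zf=0\qquad(f\in K^*),
$$
and $\ord_Zf=0$ for all $Z$ only if $f\in K_0$; see \cite[Chapter 2]{lang}. Choose $Z_1,\dots,Z_m$ to include all zeros and poles of the elements of $\Gamma$. Put $v_i(a,b)=\ord_{Z_i}(a-b)$ and $w_i=\deg Z_i$. The elements of $A$ have no other poles, so \eqref{h1} holds. Condition \eqref{h2} holds with $\dim V=r-r_0$, where $r_0$ is the rank of $\Gamma_0=\Gamma\cap K_0^*$.

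Consider a $1$-class with vertex set $X$, and delete edges as in Lemma \ref{packing}. If $X_t$ is the set of endpoints of the remaining edges of type $t$, then $\sum_t|X_t|\ll|X|$. The differences along the edges of type $t$ lie in one coset of $\Gamma_0$. Thus each component of the graph they form becomes, after a translation and a dilation, a subgraph of a difference graph of $\Gamma_0$ in $K_0$. By the cases already treated, there are $O(|X_t|k^{r_0})$ such edges. So the class has $O(|X|k^{r_0})$ edges. Lemma \ref{classes} gives $\sum|X|\ll nk^{r-r_0}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For $r=0$ take disjoint pairs $\{a,a+1\}$. Otherwise choose multiplicatively independent $u_1,\dots,u_r\in\Gamma$, and let $U_h$ be the set of the $h^r$ products $u_1^{j_1}\cdots u_r^{j_r}$ with $0\leq j_i<h$. We construct a set $A_h$ with $\log|A_h|\ll h$ in which every element of $U_h$ occurs $\gg|A_h|$ times as a difference.

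In a function field, let $A_h$ be the $\mathbb F_p$-span of $U_h$. It lies in the Riemann--Roch space of a divisor of degree $O(h)$, so its dimension is $O(h)$. In the number field $\Q(u_1,\dots,u_r)$, fix an integral basis and a positive integer $q$ with all $qu_i$ integral. For a suitable integer $C$, the coordinates of the elements of $q^{rh}U_h$ are integers of absolute value at most $C^h$. Let $q^{rh}A_h$ be the set of algebraic integers with all coordinates in $[1,2C^h]$.

For large $n$ we can choose $h\gg\log n$ with $|A_h|\leq n$. The union of $\lfloor n/|A_h|\rfloor$ disjoint translates of $A_h$ has $\gg nh^r$ edges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unit}]
Adjoin $-1$ to $\Gamma$ and apply Theorem \ref{upper}. For the second assertion apply Theorem \ref{lower} to the group generated by $-1$ and $\pi_1/\overline{\pi_1},\dots,\pi_r/\overline{\pi_r}$, where the $\pi_i$ are Gaussian primes above distinct rational primes congruent to $1$ modulo $4$.
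\end{proof}

\begin{proof}[Proof of Corollary \ref{sumset}]
The difference graph on $B\cup(B+U)$ has at most $2|B+U|\leq2|B||U|$ vertices and at least $|B||U|/2$ edges. Apply Theorem \ref{upper}.
\end{proof}

\section{Proofs of the results of Section \ref{s3}}
\label{p3}

\begin{proof}[Proof of Theorem \ref{one}]
Put $\lambda=\log\min\{p,4\}$. Every probability vector $(x_i)_{i\in\Z/p\Z}$ satisfies
\begin{equation}\label{ent}
\lambda\sum_i\min\{x_i,x_{i+1}\}\leq-\sum_ix_i\log x_i.
\end{equation}
Indeed, $x$ is a convex combination of uniform distributions on nested sets. The left hand side is linear along this decomposition, and the right hand side is concave. So it suffices to consider the uniform distribution on $j$ points. If $j=p$, then \eqref{ent} reads $\lambda\leq\log p$. If $j<p$, it follows from $(1-1/j)\log4\leq\log j$.

We prove the upper bound by induction on $n=|A|$, the case $n=1$ being trivial. After a translation and a multiplication by a power of $p$, the set $A$ consists of integers which are not all congruent modulo $p$. Let $n_i$ of them be congruent to $i$. An edge between different residue classes has the form $\{a,a+1\}$. Hence the number of edges is at most
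$$
\frac1\lambda\sum_in_i\log n_i+\sum_i\min\{n_i,n_{i+1}\}\leq\frac{n\log n}\lambda,
$$
by \eqref{ent} with $x_i=n_i/n$.

For $p\leq3$, the set $\{1,\dots,n\}$ has $\sum_{p^j<n}(n-p^j)\sim n\log n/\log p$ edges. For $p\geq5$, write $0,\dots,n-1$ in base $2$ and read the digits in base $p$. The number of edges is at least the total number of digits $1$, which is $(1+o(1))n\log n/\log4$.
\end{proof}

For Theorem \ref{colour} we need the following deep result.

\vskip.3truecm

\noindent{\bf Theorem A.} (Evertse \cite{ev}, van der Poorten and Schlickewei \cite{ps}) {\sl For given $S$ and $j\geq2$, the equation $u_1+\dots+u_j=0$ has, up to a common factor, only finitely many solutions in $S$-units for which no non-empty proper subsum vanishes.}

\begin{proof}[Proof of Theorem \ref{colour}]
We may assume that the subgraph is connected, since its components can be coloured separately. By Theorem A there is a $\rho_0$ such that in any minimal vanishing sum of at most $N$ $S$-units, the exponent vectors of the terms are within distance $\rho_0$ of each other. Link two exponent vectors occurring in our graph if their distance is at most $\rho_0$, and take the resulting connected components as colours. Then i) holds with $\rho=N^2\rho_0$.

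Give an edge traversed from $a$ to $b$ the label $b-a$. The labels along a cycle have sum zero. This sum splits into minimal vanishing subsums, each of which has a single colour. So the labels of each colour have sum zero along every cycle, and therefore along every closed walk. Fix $a_0\in X$. For a colour $c$, let $\varphi_c(a)$ be the sum of the labels of colour $c$ along a walk from $a_0$ to $a$. This is well defined, and $\sum_c\varphi_c(a)=a-a_0$. Hence $a\mapsto(\varphi_c(a))_c$ embeds $X$ in a Cartesian product, in such a way that an edge of colour $c$ changes only the coordinate $c$.

We finish with the entropy argument known as Han's inequality. Let $a$ be uniformly distributed on $X$, and let $H$ denote entropy to base $2$. By the chain rule,
$$
\sum_cH\bigl(\varphi_c(a)\mid\varphi_{c'}(a),\ c'\neq c\bigr)\leq H(a)=\log_2|X|.
$$
Given all coordinates but $c$, the point $a$ is uniform on a fibre. This fibre has at least two elements if the colour $c$ occurs at one of its points. So the term belonging to $c$ is at least the proportion of vertices at which $c$ occurs. This proves ii).
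\end{proof}

\section{Proof of the result of Section \ref{s4}}
\label{p4}

Let $s\geq2$, and fix $0<\eta<1/4$. For each large $n$ choose $A\subseteq\Z_S$ with $|A|=n$ for which $\G_S(A)$ has $e_S(n)$ edges. Apply Lemma \ref{levels} with $\Sigma=S\cup\{\infty\}$. By Theorem \ref{upper} we can fix $M$ so that at most $\eta nk^s$ edges are deleted. Let $G$ be the remaining graph. The functions $v_1,\dots,v_s$ belong to $p_1,\dots,p_s$, and $v_{s+1}$ to the infinite place. Thus the exponent vector of an edge consists of the first $s$ coordinates of its type. The space $V$ is now the whole hyperplane $\sum w_iy_i=0$. Implied constants may depend on $S$ and $\eta$.

The plan is as follows. Using Theorem \ref{colour} we show that the exponent vectors at a typical vertex form large clusters, and then that these clusters are dense. The neighbours of the vertex are therefore spread over many residue classes. This forces the residue classes of $A$ to shrink at the same rate as those of an interval, which gives the constant.

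Let $0<\varepsilon<1$. An endpoint $a$ of an edge of type $t$ is called {\sl $\varepsilon$-light} on that edge if
$$
|B_i(a,t_i+1)|<\varepsilon|B_i(a,t_i)|\quad\text{for some }i\leq s+1.
$$

\begin{lemma}\label{balanced}
There is an $\varepsilon>0$, independent of $n$, such that at most $\eta nk^s$ edges of $G$ have an $\varepsilon$-light endpoint.
\end{lemma}

\begin{proof}
For a $1$-class, let $X(\varepsilon)$ be the set of vertices which are $\varepsilon$-light on some edge of the class. For given $a$ and $i$, the inequality in the definition holds for at most $k/\log(1/\varepsilon)$ integers $t_i$. The types with a prescribed $i$-th coordinate lie within bounded distance of an affine subspace of dimension $s-1$. So Lemma \ref{classes} yields
\begin{equation}\label{light}
\sum_{1\text{-classes}}|X(\varepsilon)|\ll\frac{nk^s}{\log(1/\varepsilon)}.
\end{equation}

Let $\varepsilon<\varepsilon_1<1$, and consider the edges $\{a,b\}$ of the class $(P_1,\dots,P_{s+1})$ on which $a$ is $\varepsilon$-light. Those on which $b$ is $\varepsilon_1$-light have both endpoints in $X(\varepsilon_1)$. By Lemmas \ref{packing} and \ref{levels} their number is $O(|X(\varepsilon_1)|)$.

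For the others we have $|B_i(b,t_i+1)|\geq\varepsilon_1|P_i|/2$ for every $i$. The ball $B_i(b,t_i+1)$ lies in $P_i$, and all its points $c$ satisfy $v_i(a,c)=t_i$. Hence for fixed $a$ there are at most $2/\varepsilon_1$ possible values of each $t_i$. So these edges number $O(\varepsilon_1^{-s-1}|X(\varepsilon)|)$. By \eqref{light}, the total over all classes is
$$
\ll nk^s\left(\frac1{\log(1/\varepsilon_1)}+\frac{\varepsilon_1^{-s-1}}{\log(1/\varepsilon)}\right).
$$
Choose first $\varepsilon_1$ and then $\varepsilon$ sufficiently small.
\end{proof}

Fix this $\varepsilon$, and let $G'$ consist of the edges of $G$ without an $\varepsilon$-light endpoint. Denote by $E(a)\subset\Z^s$ the set of exponent vectors of the edges of $G'$ at $a$. If $\{a,b\}$ is such an edge, of type $t$, then $B_i(a,t_i+1)$ and $B_i(b,t_i+1)$ are disjoint, whence
$$
|B_i(a,t_i+1)|\leq(1-\varepsilon)|B_i(a,t_i)|.
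$$
For given $a$ and $i\leq s+1$ this can happen for at most $k/\varepsilon$ values of $t_i$. In view of Lemma \ref{levels} i), it follows that
\begin{equation}\label{few}
t_1,\ \dots,\ t_s\ \text{ and }\ \Bigl\lfloor\sum_{i=1}^s t_i\log p_i\Bigr\rfloor\ \text{ each take $O(k)$ values}
\end{equation}
on $E(a)$. In particular $|E(a)|\ll k^s$.

For $E\subset\Z^s$, let $\cov_R(E)$ be the least number of sets of diameter at most $R$ which cover $E$.

\begin{lemma}\label{cover}
For every $\delta>0$ there is an $R$ such that, for all large $n$,
$$
\sum_{a\in A}\cov_R(E(a))\leq\delta nk^s.
$$
\end{lemma}

\begin{proof}
Fix $W$, and consider the edges of $G'$ in the $W$-class $(P_1,\dots,P_{s+1})$. We show that the set $X$ of their endpoints has bounded size.

Among the $i$-balls in $P_i$ with at least $\varepsilon2^{-W}|P_i|$ elements, the minimal ones are disjoint, so there are at most $2^W/\varepsilon$ of them. Let $\{a,b\}$ be one of our edges, of type $t$. Each of $B_i(a,t_i+1)$ and $B_i(b,t_i+1)$ contains such a minimal ball, and $B_i(a,t_i)$ is the smallest $i$-ball containing these two. So there are at most $(2^W/\varepsilon)^2$ possibilities for $B_i(a,t_i)$. If $c$ lies in all the balls $B_i(a,t_i)$, $i\leq s+1$, then $(c-a)/(b-a)$ is an integer of absolute value at most $2M$. Consequently
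$$
|X|\leq N:=(4M+1)(2^W/\varepsilon)^{2s+2}.
$$

Apply Theorem \ref{colour} to each $W$-class, and put $R=\rho(S,N)$. Since $\log N\ll W$, Lemma \ref{classes} gives
$$
\sum_{a\in A}\cov_R(E(a))\leq\log_2N\sum_{W\text{-classes}}|X|\ll Wn(1+k/W)^s.
$$
For $k\geq W$ this is $O(W^{1-s}nk^s)$. As $s\geq2$, it suffices to take $W$ large.
\end{proof}

To pass from large clusters to dense ones we use two standard tools; see \cite[Chapters 2 and 6]{tv}. For a finite set $Y\subset\Z$, let $\En(Y)$ be the number of solutions of $y_1+y_2=y_3+y_4$ in $Y$.

\vskip.3truecm

\noindent{\bf Theorem B.} (Balog, Szemer\'edi, Gowers) {\sl For every $c>0$ there is a $c'>0$ such that every finite $Y\subset\Z$ with $\En(Y)\geq c|Y|^3$ has a subset $Y'$ with $|Y'|\geq c'|Y|$ and $|Y'-Y'|\leq|Y|/c'$.}

\vskip.3truecm

\noindent{\bf Theorem C.} (Pl\"unnecke, Ruzsa) {\sl For finite non-empty sets of integers we have $|X-Y||Z|\leq|X-Z||Z-Y|$. If $|U-U|\leq C|U|$, then the iterated sumsets satisfy $|iU-jU|\leq C^{i+j}|U|$.}

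\vskip.3truecm

Let $\ell$ be a power of $2$ and $1\leq q\leq s$. A {\sl block} of length $\ell$ and direction $q$ is a subset of $\Z^s$ on which the coordinates other than $t_q$ are fixed, while $t_q$ runs through an interval $[j\ell,(j+1)\ell)$ with $j\in\Z$. Two blocks of the same direction are nested or disjoint.

\begin{lemma}\label{dense}
Let a sequence of sets $E\subset\Z^s$ be given, with parameters $k\to\infty$, such that $|E|\gg k^s$ and \eqref{few} holds on $E$. Suppose that for every $\delta>0$ there is an $R$ with $\cov_R(E)\leq\delta k^s$ from some point on. Fix a direction $q$. Then there are $\theta>0$ and a subsequence along which, for each fixed $\ell$ and from some point on, some block of length $\ell$ and direction $q$ contains at least $\theta\ell$ points of $E$.
\end{lemma}

\begin{proof}
We use the coordinates $x_i=\lfloor2t_i\log p_i\rfloor$. This substitution does not decrease distances, and increases them by at most a bounded factor. By \eqref{few} there are sets $L_0,\dots,L_s\subset\Z$ of size $O(k)$ such that $x_i\in L_i$ and $x_1+\dots+x_s\in L_0$ on $E$.

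Let $Y\subseteq L_i$ and $j\neq i$. For any $z$, two applications of the Cauchy--Schwarz inequality bound the number of $(y,x)\in Y\times L_j$ with $y+x+z\in L_0$ by $|L_0|^{1/2}\En(Y)^{1/4}\En(L_j)^{1/4}$. So the number of points of $E$ with $x_i\in Y$ is
$$
\ll k^s\bigl(\En(Y)/k^3\bigr)^{1/4}.
$$
As long as the remaining part of $L_i$ accounts for more than $|E|/(2s)$ points of $E$, Theorem B therefore allows us to remove from it a subset of size $\gg k$ with difference set of size $O(k)$. This process stops after $O(1)$ steps. By the pigeonhole principle we find $Y_i\subseteq L_i$ such that
$$
|Y_i-Y_i|\ll k\quad(1\leq i\leq s),\qquad|E'|\gg k^s,
$$
where $E'$ is the set of points of $E$ with $x_i\in Y_i$ for all $i$.

Let $i\neq q$. Fixing suitably the coordinates other than $x_i,x_q$, and then the value of $x_1+\dots+x_s$, we obtain an integer $z_i$ with $|(z_i-Y_i)\cap Y_q|\gg k$. Put
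$$
U=Y_q\cup\bigcup_{i\neq q}(z_i-Y_i).
$$
The first part of Theorem C, with $Z=(z_i-Y_i)\cap Y_q$, gives $|(z_i-Y_i)-Y_q|\ll k$. Applying it again with $Z=Y_q$ we get $|U-U|\ll k$. Since $|U|\gg k$, the second part gives $|3U-2U|\ll k$.

Pass to a subsequence along which each integer is either eventually in $U-U$ or eventually outside it. Let $B$ be the set of integers of the first kind. Then $0\in B$ and $B=-B$. By the hypothesis on $\cov_R$, for every $J$ there is an $R$ such that eventually $E'$ has $J^s$ points in a set of diameter $R$. Then some $Y_i$ has $J$ points in an interval of length $O(R)$, and so $|B|\geq J$. Thus $B$ is infinite.

We show that $B$ has bounded gaps. This is the one-dimensional case of a known property of approximate subgroups, cf.\ \cite{fish}. Let $F$ be a finite subset of $B+B$ in which no two distinct elements differ by an element of $B$. The sets $U+f$ $(f\in F)$ are eventually disjoint subsets of $3U-2U$, so $|F|=O(1)$. Taking $F$ maximal, we get $B+B\subseteq B+F$. Choose $b_0\in B$ exceeding $|f|$ for all $f\in F$. For each $b\in B$ there is an $f\in F$ with $b+b_0-f\in B$, and this element lies in $(b,b+2b_0)$. Hence $|B\cap[0,\ell]|\geq\ell/(2b_0)$ for every $\ell$.

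For fixed $\ell$, the set $Y_q+(B\cap[0,\ell])$ is eventually contained in $2U-U$, which has $O(k)$ elements. So a subset of $Y_q$ with gaps larger than $\ell$ has $O(k/\ell)$ elements, where the implied constant does not depend on $\ell$. It follows that $E'$ meets $O(k^s/\ell)$ blocks of length $\ell$ and direction $q$. One of them contains $\gg\ell$ of its points.
\end{proof}

Let $D$ be the largest power of $2$ not exceeding $\sqrt k$, and let $\ell_0$ be a constant, to be chosen in Lemma \ref{regular}. A block of length $\ell$ is {\sl rich at $a$} if $\ell_0\leq\ell\leq D$ and it contains at least $\ell^{1-\eta}$ points of $E(a)$.

\begin{lemma}\label{rich}
Fix $\ell_0$ and a direction $q$. There are only $o(nk^s)$ pairs $(a,t)$ with $t\in E(a)$ such that $t$ lies in no block of direction $q$ which is rich at $a$.
\end{lemma}

\begin{proof}
Let $E_0(a)$ be the set of these $t$, and suppose the assertion false. Since $|E(a)|\ll k^s$, there is a $\gamma>0$ such that for infinitely many $n$ at least $\gamma n$ vertices satisfy $|E_0(a)|\geq\gamma k^s$. By Lemma \ref{cover}, for each $j\geq1$ there is an $R_j$ such that for large $n$ at most $2^{-j-1}\gamma n$ vertices satisfy $\cov_{R_j}(E(a))>k^s/j$. So for every $J$ there are arbitrarily large $n$ and a vertex $a$ with
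$$
|E_0(a)|\geq\gamma k^s,\qquad\cov_{R_j}(E_0(a))\leq k^s/j\quad(1\leq j\leq J).
$$
Letting $J\to\infty$, we obtain a sequence of sets $E_0(a)$ to which Lemma \ref{dense} applies. Fix $\ell\geq\ell_0$ with $\theta\ell\geq\ell^{1-\eta}$. The block supplied by that lemma is eventually rich at $a$, and it meets $E_0(a)$. This is a contradiction.
\end{proof}

For $\tau\in\Z$ write $\tau^*=D\lfloor\tau/D\rfloor$. For $b\in A$ and $1\leq j\leq s$ put
$$
\Phi_b(\tau_1,\dots,\tau_j)=\log|B_1(b,\tau_1)\cap\dots\cap B_j(b,\tau_j)|,
$$
and for $j=0$ let this be $k$. Put $\lambda_j=(1-3\eta)\log p_j$. We call $t\in E(b)$ {\sl regular at $b$} if for each $j\leq s$ there is an integer $h$ with $1\leq h\leq D$ and
\begin{equation}\label{drop}
\Phi_b(t_1^*,\dots,t_{j-1}^*,t_j)-\Phi_b(t_1^*,\dots,t_{j-1}^*,t_j+h)\geq\lambda_jh.
\end{equation}
An {\sl arc} is an ordered pair of vertices adjacent in $G'$.

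\begin{lemma}\label{regular}
For large $n$, all but at most $\eta nk^s$ arcs $(a,b)$ have an exponent vector which is regular at $b$.
\end{lemma}

\begin{proof}
Fix $j$, write $p=p_j$, and choose a direction $q\neq j$. There is a positive integer $c$, depending only on $S$, such that for all integers $d\geq1$
\begin{equation}\label{lte}
\ord_p(p_q^d-1)\leq\ord_p\bigl(p_q^{2(p-1)d}-1\bigr)<c+\ord_pd.
\end{equation}

Let $a\in A$. Consider a block of direction $q$ and length $\ell$ which is rich at $a$, and put $h=c+\lceil\log\ell/\log p\rceil$. For large $n$ we have $h\leq D$. Since $\ell$ divides $D$, the numbers $t_1^*,\dots,t_{j-1}^*,t_j$ are constant on the block. So the set
$$
Z=B_1(a,t_1^*)\cap\dots\cap B_{j-1}(a,t_{j-1}^*)\cap B_j(a,t_j)
$$
contains every $b$ for which $(a,b)$ is an arc with exponent vector in the block. It is unchanged if $a$ is replaced by such a $b$.

Partition $Z$ by the balls $B_j(\cdot,t_j+h)$. The vertices $b$ under consideration have the form $a\pm up_q^d$ with $u$ fixed, $\ord_pu=t_j$ and $0\leq d<\ell$. By \eqref{lte}, two of them with the same sign lie in different parts. Fewer than $\ell^{1-2\eta}$ parts have more than $|Z|\ell^{2\eta-1}$ elements. Hence, with at most $2\ell^{1-2\eta}$ exceptions $b$, the left hand side of \eqref{drop} is at least $(1-2\eta)\log\ell$. This exceeds $\lambda_jh$ if $\ell_0$ is large enough.

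The number of exceptions is at most $2\ell_0^{-\eta}$ times the number of points of $E(a)$ in the block. Sum this over the maximal rich blocks of direction $q$, which are disjoint, and over $a$. A pair $(a,t)$ corresponds to at most two arcs. So by Lemma \ref{rich}, the condition for the index $j$ fails for $O(\ell_0^{-\eta}nk^s)+o(nk^s)$ arcs. Now sum over $j$ and take $\ell_0$ large.
\end{proof}

\begin{lemma}\label{simplex}
For every $b\in A$, the number of vectors regular at $b$ is at most
$$
\frac{k^s}{s!\,\lambda_1\cdots\lambda_s}+O(Dk^{s-1}).
$$
\end{lemma}

\begin{proof}
Fix $j\geq1$ and $t_1,\dots,t_{j-1}$. Let $\tau_0<\tau_1<\cdots$ be the $j$-th coordinates of the regular vectors which begin with these numbers. Put
$$
\kappa=\Phi_b(t_1^*,\dots,t_{j-1}^*),\qquad f(\tau)=\Phi_b(t_1^*,\dots,t_{j-1}^*,\tau).
$$
The function $f$ is non-increasing, and $0\leq f\leq\kappa\leq k$.

Given $x\in\Z$, cover the $\tau_i$ with $\tau_i\leq x-D$ greedily from the left by disjoint intervals $[\tau_i,\tau_i+h)$, with $h$ as in \eqref{drop}. These intervals end at or before $x$, and their total length is at least the number of points covered. Hence
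$$
f(x)\leq\kappa-\lambda_j\,|\{i:\tau_i\leq x-D\}|.
$$
Taking $x=\tau_i^*$ we get $0\leq f(\tau_i^*)\leq\kappa-\lambda_j(i-2D)$. Thus there are $O(k)$ numbers $\tau_i$, and comparison with an integral gives
\begin{equation}\label{integral}
\sum_if(\tau_i^*)^d\leq\frac{\kappa^{d+1}}{(d+1)\lambda_j}+O(Dk^d)\qquad(0\leq d<s),
\end{equation}
where $0^0=1$. By \eqref{integral} with $d=s-j$ and descending induction on $j=s,\dots,1$, the number of regular vectors beginning with $t_1,\dots,t_{j-1}$ is at most
$$
\frac{\Phi_b(t_1^*,\dots,t_{j-1}^*)^{s-j+1}}{(s-j+1)!\,\lambda_j\cdots\lambda_s}+O(Dk^{s-j}).
$$
The case $j=1$ is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $c_S=(s!\prod_{p\in S}\log p)^{-1}$. Counting lattice points in a simplex, we see that there are $(c_S+o(1))k^s$ positive integers up to $n/k$ which are $S$-units. Each of them occurs at least $n-n/k$ times as a difference in $\{1,\dots,n\}$. So $\G_S(\{1,\dots,n\})$ has at least $(c_S+o(1))nk^s$ edges.

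For the upper bound, recall that $G'$ has at least $e_S(n)-2\eta nk^s$ edges. Each edge gives two arcs, and for given $b$ each exponent vector belongs to at most two arcs $(a,b)$. By Lemmas \ref{regular} and \ref{simplex}, and since $D\leq\sqrt k$,
$$
\limsup_{n\to\infty}\frac{e_S(n)}{nk^s}\leq3\eta+\frac{c_S}{(1-3\eta)^s}.
$$
As $\eta$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\end{document}
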